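\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathrm Z}
\newcommand{\A}{\mathfrak A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{The classification of surfaces with $p_g=q=0$ isogenous to a product of curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The first surfaces of general type with $p_g=q=0$ were found by Campedelli and Godeaux. Beauville later obtained one as a quotient $S=(C_1\times C_2)/G$ of a product of two smooth projective curves by a finite group acting freely. Following Catanese \cite{Cat}, we call such a quotient \emph{isogenous to a product}. It is \emph{mixed} if $G$ exchanges the factors, and \emph{unmixed} otherwise.

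The complex surfaces of this kind with $p_g=q=0$ were classified by Bauer and Catanese \cite{BC} for abelian $G$, and by Bauer, Catanese and Grunewald \cite{BCG} in general. Frapporti \cite{Fr} supplied one missing mixed family. Besides $\PP^1\times\PP^1$ there are $17$ families. Their homology \cite{BCF} and, recently, their intersection forms \cite{CKKL,Kim} have been determined.

In this paper we classify these surfaces over an arbitrary algebraically closed field $k$, of characteristic $p$. We only assume $\chi(\OO_S)=1$ and $b_1(S)=0$. This follows from $p_g=q=0$, but it is weaker when $p>0$, because the Picard scheme may be non-reduced. We put no restriction on the ramification. So neither the Hurwitz bound nor Riemann's existence theorem is available, and there is no evident bound for $|G|$.

Our main result is the following.

\begin{theo}\label{main}
Let $S\not\cong\PP^1\times\PP^1$ be a surface isogenous to a product over $k$, with $\chi(\OO_S)=1$ and $b_1(S)=0$, and let $S=(C_1\times C_2)/G$ be a minimal realisation. Then one of the following holds.
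\begin{itemize}
\item[(a)] $p$ does not divide $|G|$, $p_g(S)=0$, and $S$ lifts to a member of one of the $17$ families of characteristic zero, with the same group and branching orders.
\item[(b)] $S$ is unmixed and, up to exchanging the curves, is described by a line of the table.
\end{itemize}
\begin{center}\small
\begin{tabular}{|r|c|c|c|c|c|c|c|c|c|}
\hline
 & $p$ & $G$ & $|G|$ & $T_1$ & $T_2$ & $g(C_1)$ & $g(C_2)$ & $p_g$ & {\rm lifts}\\
\hline
$1$&$2$&$\Z_2^3$&$8$&$[\Z_2,\Z_2^2]$&$[\Z_2,\Z_2,\Z_2]$&$3$&$5$&$>0$&{\rm yes}\\
$2$&$2$&$U_3(4)$&$62400$&$[2^{2+4}\rtimes\Z_{15},13]$&$[5,5,5]$&$6$&$12481$&$0$&{\rm no}\\
\hline
$3$&$3$&$\Z_3^2$&$9$&$[\Z_3,\Z_3]$&$[\Z_3,\Z_3]$&$4$&$4$&$>0$&{\rm yes}\\
$4$&$3$&$\A_5$&$60$&$[\Z_3,\Z_3]$&$[2,5,5]$&$21$&$4$&$2$&{\rm yes}\\
$5$&$3$&$\A_5$&$60$&$[\Z_3,5]$&$[2^5]$&$5$&$16$&$1$&{\rm yes}\\
$6$&$3$&$\A_5$&$60$&$[\Sy_3,2,2]$&$[5,5,5]$&$6$&$13$&$0$&{\rm yes}\\
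\hline
$7$&$5$&$\A_5$&$60$&$[\mathrm D_5]$&$[3^4]$&$4$&$21$&$1$&{\rm yes}\\
\hline
$8$&$7$&$L_2(7)$&$168$&$[F_{21}]$&$[4,4,4]$&$9$&$22$&$1$&{\rm no}\\
$9$&$7$&$L_2(7)\times\Z_2$&$336$&$[F_{21}\times\Z_2,2]$&$[4,4,4]$&$9$&$43$&$0$&{\rm no}\\
$10$&$7$&$L_2(7)\times\Z_2$&$336$&$[F_{21}\times\Z_2,4]$&$[2^6]$&$3$&$169$&$0$&{\rm no}\\
\hline
$11$&$11$&$L_2(11)$&$660$&$[F_{55},3]$&$[2^5]$&$5$&$166$&$0$&{\rm no}\\
\hline
\end{tabular}
\end{center}
Conversely, each of the $17$ families with $p\nmid|G|$ occurs over $k$, and each line occurs over every algebraically closed field of the stated characteristic.
\end{theo}

Here $T_i$ lists the stabilisers above the branch points of $C_i\to C_i/G=\PP^1$. A number stands for a cyclic group of that order, prime to $p$, and $[2^5]$ means $[2,2,2,2,2]$. We write $\Z_n$ for the cyclic group of order $n$, $\mathrm D_n$ for the dihedral group of order $2n$, and $F_{21},F_{55}$ for the non-abelian groups of orders $21,55$. Simple groups other than alternating groups are named as in \cite{Atlas}. The last column says whether $S$ lifts to characteristic zero.

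Thus the complex list of groups and genera holds unchanged exactly when $p=0$ or $p\ge13$. Surfaces of our kind which do not lift exist exactly for $p=2,7,11$, and in each of these characteristics there is one with $p_g=q=0$. The theorem determines the groups, the ramification and the genera. We do not count the components of the moduli space in case (b).

All these surfaces have $K_S^2=8$ and $b_2=2$, so they are fake quadrics. Fake quadrics of a different, non-archimedean, origin were constructed in characteristics $3$ and $2$ in \cite{SV,Ru}, and wild non-free quotients of products of curves were studied in \cite{IS}. The curves $C_1$ of lines 2 and 7--11 are classical examples of curves with many automorphisms \cite{Ro,St}.

We keep the plan of \cite{BCG}, and first list the numerically possible types of ramification. This is done in Section \ref{comb}, where the integrality of Swan conductors shows that wild types exist only for $p\le11$. Section \ref{basics} passes from surfaces to types. There we also recall the lifting theorems which reduce the cases with small stabilisers to the complex classification. The groups are determined in Sections \ref{five}, \ref{three} and \ref{two}. These sections need no computer, but they use the classification of finite simple groups through the tables \cite{Atlas,Za}. Section \ref{genus} establishes the last two columns of the table, and Section \ref{models} constructs the surfaces.

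\section{Combinatorial preliminaries}\label{comb}

From now on $p>0$. In this section a finite group $G$ acts faithfully on a curve $C$ with $C/G=\PP^1$.

\subsection{Terminology}

Let $I$ be the stabiliser of a point, with lower ramification groups $I_i$. We put
$$P=I_1,\qquad q=|P|,\qquad I=P\rtimes\Z_E,\qquad s=\sum_{i\ge1}(|I_i|-1).$$
(The letter $q$ will no longer denote the irregularity.) The point is \emph{wild} if $q>1$. In that case let $m_1<\dots<m_h$ be the positive jumps of the filtration, and let $w_j=|I_{m_j}/I_{m_j+1}|$. We use the following facts from \cite[Ch.~IV, VI]{Se}.

The jumps are prime to $p$ and congruent modulo $p$. The group $I_{m_j}/I_{m_j+1}$ is central in $P/I_{m_j+1}$. It embeds in $(k,+)$, with $\Z_E$ acting through the $m_j$-th power of a faithful character. Hence
\begin{equation}\label{div}
E\mid m_j(w_j-1),\qquad E\mid s,\qquad p-1\mid s,\qquad s\equiv-m_1\pmod p.
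\end{equation}
An irreducible character $\psi$ of $P$ which is trivial on $I_{m_j+1}$ but not on $I_{m_j}$ has \emph{slope} $\nu_j=q^{-1}\sum_{i=1}^{m_j}|I_i|$. Its Swan conductor $\psi(1)\nu_j$ is an integer, and
\begin{equation}\label{slopes}
s=\sum_j\nu_j\,w_1\cdots w_{j-1}(w_j-1),\qquad \nu_h=\frac{s+m_h}{q}\le\frac{2s}{q}.
\end{equation}
A linear character of order $p$ has slope prime to $p$. If it extends to $I$, its slope is divisible by $E$.

\begin{lemma}\label{cong}
Suppose $m_1=1$ and $h\ge2$. Let $R$ be the least power of $p$ with $R^2\ge w_1$. Then $s\equiv-1$ and $m_2\equiv1$ modulo $R$. If $w_1=R^2$, then $s\equiv-m_2\pmod{pR}$.
\end{lemma}
\begin{proof}
Put $W=w_1\cdots w_{j-1}$. A character $\psi$ of slope $\nu_j$ has $\psi(1)^2\le W$, by centrality. So $\nu_jW$ is divisible by $W/\psi(1)$, a power of $p$ which is at least $\sqrt W$. Now use (\ref{slopes}), where $\nu_1=1$ and $\nu_2w_1=w_1+m_2-1$.
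\end{proof}

The \emph{type} of the action is the list of the filtered stabilisers above the $r$ branch points. If they have orders $e_j$ and invariants $s_j$, Hurwitz' formula reads
$$2g(C)-2=|G|\,\Theta,\qquad \Theta=r-2+\sum_{j=1}^r\frac{s_j-1}{e_j}.$$

\begin{definition}
A type is \emph{admissible} if $\Theta>0$ and $\alpha:=2/\Theta$ is an integer divisible by every $e_j$.
\end{definition}

Let $\lambda$ be the least common multiple of the $e_j$. A type is admissible if and only if the integer $\eps:=\lambda\Theta$ is $1$ or $2$, and then $\alpha=2\lambda/\eps$. If $p=2$ or $\lambda$ is odd, all the numbers $e_j+s_j-1$ are even, so $\eps$ is even. Therefore $\alpha$ and $\lambda$ have the same prime divisors, and $\alpha=\lambda$ if $p=2$. We often write $\alpha$ as a subscript.

A \emph{two-point type} has one wild branch point and at most one further branch point, which is tame of order $n$. We put $n=1$ if that point is absent, and we write
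$$\delta=\gcd(E,n),\qquad E=\delta E',\qquad n=\delta n'.$$
If $q=p$, with jump $m$, the type is denoted by $(m;E,n)$.

Finally, $H^1(C)$ denotes $\ell$-adic cohomology. For a Galois cover of a curve of genus $g_0$, a non-trivial irreducible representation $\rho$ occurs in $H^1(C)$ with multiplicity
\begin{equation}\label{mult}
(2g_0-2)\dim\rho+\sum_{\text{branch points}}\bigl(\operatorname{codim}\rho^{I}+\operatorname{Swan}\rho\bigr).
\end{equation}

\subsection{Admissible types}

The tame admissible types are the tuples of the set $\mathcal N$ of \cite{BCG} whose entries divide $\alpha$:
\begin{equation}\label{tame}
\begin{gathered}
{}[2^6]_2,\ [3^4]_3,\ [2^5]_4,\ [2,2,4,4]_4,\ [5,5,5]_5,\ [2,2,2,6]_6,\ [2,2,3,3]_6,\ [3,6,6]_6,\\
[2,2,2,4]_8,\ [2,8,8]_8,\ [4,4,4]_8,\ [3,3,9]_9,\ [2,5,10]_{10},\ [2,2,2,3]_{12},\ [2,4,12]_{12},\\
[2,6,6]_{12},\ [3,3,6]_{12},\ [3,4,4]_{12},\ [3,3,5]_{15},\ [2,4,8]_{16},\ [2,3,18]_{18},\ [2,5,5]_{20},\\
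[2,3,12]_{24},\ [2,4,6]_{24},\ [3,3,4]_{24},\ [2,3,10]_{30},\ [2,3,9]_{36},\ [2,4,5]_{40},\ [2,3,8]_{48},\ [2,3,7]_{84}.
\end{gathered}
\end{equation}

\begin{prop}\label{types}
Wild admissible types exist only for $p\le 11$. Those which are not two-point types are among
\begin{align*}
p=2:\quad&[\Z_2,\Z_2,\Z_2]_2,\ [\Z_2,\Z_2]_2,\ [\Z_2,\Z_2^2]_4,\ [\Z_2,\Z_6]_6,\ [\Z_2,3,3]_6,\ [\Z_2,\A_4]_{12},\\
p=3:\quad&[\Z_3,\Z_3]_3,\ [\Sy_3,\Sy_3]_6,\ [\Z_3,2,2]_6,\ [\Sy_3,2,2]_{12}.
\end{align*}
The two-point types with $q=p$ odd are among
\begin{align*}
p=3:\quad&(1;\delta,4\delta)_{24\delta},\ (1;\delta,5\delta)_{15\delta}\ (\delta\mid2),\quad(1;2,7)_{84},\quad(4;2\delta,\delta)_{12\delta}\ (\delta\mid4),\\
p=5:\quad&(1;\delta,2\delta)_{20\delta}\ (\delta\mid4),\quad(2;\delta,\delta)_{5\delta}\ (\delta\mid8),\quad(1;4,7)_{280},\\
&(2;4\delta,3\delta)_{120\delta}\ (\delta\mid2),\quad(3;2\delta,\delta)_{20\delta}\ (\delta\mid6),\\
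p=7:\quad&(1;2\delta,3\delta)_{84\delta}\ (\delta\mid3),\quad(2;3\delta,2\delta)_{84\delta}\ (\delta\mid4),\quad(4;3\delta,\delta)_{21\delta}\ (\delta\mid8),\\
p=11:\quad&(2;5\delta,3\delta)_{165\delta}\ (\delta\mid4).
\end{align*}
Those with $p$ odd and $q>p$ are among
\begin{itemize}
\item $p=3$, $(E,n)=(2,1)$, $\alpha=4q$, where $q=9$ with slopes $1,3$, or $q=27$ with slopes $1,2,7/3$;
\item $p=3$, $(E,n)=(8,7)$, $q=27$, $\alpha=3024$;
\item $p=5$, $(E,n)=(8\delta,7\delta)$, $\delta\mid3$, $q=125$, $\alpha=14000\delta$.
\end{itemize}
Those with $p=2$ have $\alpha=qEn'$. They are among $[\Z_2^2,3]_{12}$, $[\A_4,9]_{36}$, $[\A_4,7]_{84}$, $[\Z_{10},3]_{30}$ and the following.
\begin{itemize}
\item[\rm(A)] $(E,n)=(\delta,\delta)$, $\delta\mid5$, $|I_2|=|I_5|=2$, $I_6=1$, $\nu_h=1+8/q$. If $\delta=5$, then $q=2$ or $q\ge32$.
\item[\rm(B)] $(E,n)=(3\delta,\delta)$, $\delta\in\{1,3,5\}$, $\delta\mid q+1$, $s=3q+3$. If $q\le4$, then $I$ is cyclic, $\A_4$ or $\A_4\times\Z_5$.
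\item[\rm(C)] $(E,n)=(5\delta,3\delta)$ with $q\ge32$, or $(7,5)$ or $(15,13)$ with $q=64$, or $(21\delta,19\delta)$ with $q=512$. Here $\delta\mid 3$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: types which are not two-point types.} We have $(s_j-1)/e_j\le\Theta\le2/\lambda$, so $s_j\le3$. By (\ref{div}), a wild stabiliser is then $\Z_2$ (if $s=1$), or $\Z_3,\Sy_3$ (if $s=2$), or $\Z_2,\Z_6,\Z_2^2,\A_4$ (if $s=3$). If there is a tame branch point, then $\lambda\ge6$ and $\Theta\le1/3$. This leaves one wild and two tame points, as listed. If all points are wild, the condition $\lambda\Theta\in\{1,2\}$ gives the other listed types.

For a two-point type, admissibility reads
\begin{equation}\label{key}
(s-1)n'=E'q+\eps .
\end{equation}
Since $E'\mid s$, we get $E'\mid n'+\eps$. Once $E'$ is known, the conditions on $\delta$ will come from (\ref{div}).

\emph{Step 2: $E'<n'$.} Here (\ref{key}) gives $s\le q$, so $1$ is the only jump, $s=q-1$ and $E\mid q-1$. From (\ref{key}) and $n'+\eps\ge2E'$ we obtain
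$$q-2\mid 2E'+\eps,\qquad E'(q-4)\le\eps(q-1).$$
For $q\ge8$ this forces $E'\le3$ and $q\in\{8,9\}$, and then no divisor $E'$ of $q-1$ works. For $q\le7$ the coprime solutions $(E',n')$ are $(1,4),(1,5),(2,7)$ for $q=3$; $(1,3),(3,7)$ for $q=4$; $(1,2),(4,7)$ for $q=5$; and $(2,3)$ for $q=7$.

\emph{Step 3: $E'=n'=1$.} Here $\sum_{i\ge2}(|I_i|-1)=2+\eps$. This number is even, hence equal to $4$. For odd $p$ a second jump would contribute at least $p(p-1)$, so $q=5$ and $m=2$. For $p=2$ the jumps are odd, and we get (A).

In the remaining cases $E'>n'$, so
\begin{equation}\label{key2}
E'=n'+\eps,\qquad n's=E'(q+1),\qquad n\mid q+1.
\end{equation}

\emph{Step 4: $E'>n'$ and $m_1>1$.} If $q=p$ is odd, then $(m-1)p-m-1$ divides $2(p+1)$. So $(p,m)$ is one of $(5,2)$, $(7,2)$, $(11,2)$, $(5,3)$, $(3,4)$, $(7,4)$.

Let $p$ be odd and $q>p$. The inequality $s\ge m_1(q-1)$ and $p\nmid n'$ force $n'=1$. If $s=2q+2$, then $m_1=2$, contrary to $s\equiv-m_1$. If $s=3q+3$, then $p\ge5$ and $m_1\le3$. The same congruence gives $p=5$, contrary to $p-1\mid s$.

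Let $p=2$. If $n'\ge3$, then $s\ge3(q-1)$ gives $q=2$ and the type $[\Z_{10},3]$. If $n'=1$, then $s=3q+3$. For $q\ge8$ we have $m_1=3$ and $\sum_{i\ge4}(|I_i|-1)=6$. So $(m_h,w_h)$ is $(5,4)$ or $(9,2)$, and $E$ divides $15$ or $9$. For $q\le4$ the same follows from $E\mid s$. For $q=4$, either $5$ is the only jump and $I$ is $\A_4$ or $\A_4\times\Z_5$, or the jumps are $3,9$, the slopes are $3,6$, and $I$ is cyclic. So we are in case (B).

\emph{Step 5: $E'>n'$ and $m_1=1$.} There is a second jump, since $s>q$. Write $w=w_1=uE'+1$. Lemma \ref{cong} and (\ref{key2}) give $2E'=aR+\eps$, and hence $\eps u=bR-2$, with integers $a,b\ge1$. Multiplying these, we find
$$a(bR-2)+\eps b=2\eps w/R,\qquad w\in\{R^2,R^2/p\}.$$

Let $p=2$. If $R=2$, then $(w,E')=(4,3)$. If $R\ge4$, then $b\le3$. For $b=1$ we find $(w,E')=(8,7)$, $(16,15)$, $(64,21)$, and for $b=3$ we find $(16,3)$. For $b=2$ we find $w=R^2$ and $n'=R-1$. As $n'$ divides $q+1$, this gives $(w,E')=(16,5)$. The solutions with $E'=3$ belong to (B).

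Let $p$ be odd. If $\eps=2$, then $E'$ is odd, so $4\mid a$ and $2\mid b$, and the left side is too large. For $\eps=1$ and $b=1$ we find $(w,E')=(3,2)$, $(9,8)$, $(25,8)$. The only other solution is $a=1$, $b=2$, $w=R^2$, $E'=(R+1)/2$, which we now exclude.

In that case (\ref{key2}) gives $s\equiv-1-2R\pmod{R^2}$. By Lemma \ref{cong}, $m_2=1+lR$ with $l\equiv2\pmod p$. We use an argument of Lehr and Matignon \cite{LM}. The fixed field of $I_2$ can be written as $k((1/z))$, with $P/I_2$ acting by $R^2$ translations $z\mapsto z+v$. A non-trivial character of $I_2/I_{m_2+1}$ corresponds to an equation $y^p-y=f(z)$, with $f$ a polynomial of degree $m_2$. By centrality, $f(z+v)-f(z)=g_v^p-g_v$ for polynomials $g_v$. The exponent $m_2-R$ is prime to $p$ and larger than $m_2/p$, so it does not occur on the right. Its coefficient on the left is a polynomial in $v$ of degree exactly $R$, since $\binom{m_2}{R}\equiv l\pmod p$. This polynomial cannot have $R^2$ roots.

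It remains to find $q$. From $m_2\ge R+1$ and (\ref{key2}) we get
$$\eps(q+1)/n'+2\ge R(q/w-1).$$
Together with $n'\mid q+1$, this gives the stated values of $q$ whenever $E'\ge7$. For $(w,E')=(3,2)$ we have $s=2q+2$ and $I_2=I_4$, so $\sum_{i\ge5}(|I_i|-1)=6$. Thus $m_h=7$, $w_h=3$ and $\nu_h=2+9/q$. A character of this slope has degree at most $\sqrt{q/3}$, so $q\le27$.
\end{proof}

\subsection{Subgroups and quotients}

\begin{lemma}\label{quot}
Let the type be admissible, with $p=2$, or with $p\in\{3,5\}$ and $\eps=1$. Let $M$ be a normal subgroup with $G/M$ non-solvable. Then one of the following holds.
\begin{itemize}
\item[(i)] $M$ acts freely. Then all stabilisers embed in $G/M$, and $\alpha$ divides $|G/M|$.
\item[(ii)] $C/M=\PP^1$, and $G/M$ acts with a two-point type whose only jump is $1$. The group $G/M$ and the invariants $(E_0,n_0)$ of this type are: $\PGL_2(p^f)$ and $(p^f-1,p^f+1)$; or $L_2(p^f)$ and $(\frac{p^f-1}2,\frac{p^f+1}2)$, with $p$ odd; or $\A_5$ and $(2,5)$, with $p=3$.
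\end{itemize}
If $G$ has a two-point type in case (ii), then $E_0\mid E$, $n_0\mid n$, and the non-trivial characters of $P/(P\cap M)$ have slope $E/E_0$.
\end{lemma}
\begin{proof}
If $M$ does not act freely, the invariant $\Theta'$ of $G/M$ on $C/M$ is smaller than $\Theta$. Now $\lambda\Theta'$ is an integer, which is even if $p=2$. So $\Theta'\le0$. Curves of genus one have solvable automorphism groups, hence $C/M=\PP^1$. The list is Dickson's, see \cite{VM}. The slopes follow from the compatibility of the upper numbering with quotients.
\end{proof}

\begin{lemma}\label{K}
Let $G$ act with an admissible two-point type, and let $K$ be the normal closure of $P$. Then $G/K$ is cyclic, of order $d$ dividing $\delta$. The group $K$ acts with a two-point type having the same $P$ and the invariants $E/d$, $n/d$, $\alpha/d$.

The group $K$ is generated by the $K$-conjugates of $P$. So it has no non-trivial quotient of order prime to $p$, and $P$ maps onto each quotient of $K$ which is a $p$-group. If $K$ is not perfect, some slope is an integer divisible by $E/d$.
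\end{lemma}
\begin{proof}
The cover $C/K\to\PP^1$ is tame with at most two branch points. So it is cyclic and totally ramified over both, $C/K=\PP^1$, and $G=KI$. All the assertions follow.
\end{proof}

By (\ref{slopes}) and (\ref{key2}), $K$ is perfect for the types (C) and for the types with $(E',n')=(8,7)$.

\section{Basics on surfaces isogenous to a product}\label{basics}

Let $S=(C_1\times C_2)/G$ be as in Theorem \ref{main}, and put $g_i=g(C_i)$. Since $\chi(\OO_S)=1$, we have $|G|=(g_1-1)(g_2-1)$, and so $g_1,g_2\ge2$. Non-constant maps from a curve to a curve of genus at least two are rigid. Hence, as in \cite{Cat}, $G$ has a subgroup $G^0$ of index $c\le2$ acting diagonally, and the other elements exchange the factors. After dividing by the kernels we may assume that $G^0$ acts faithfully on both curves. Such a realisation is called \emph{minimal}.

The condition $b_1(S)=0$ means that $C_i/G^0=\PP^1$. Let $T_i$ be the type of the action on $C_i$, with invariant $\alpha_i$. Let $\Sigma_i\subset G^0$ be the set of elements having a fixed point on $C_i$. Then $\Sigma_1\cap\Sigma_2=\{1\}$. If $c=2$, then $T_1=T_2$.

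\begin{prop}\label{num}
The types $T_1,T_2$ are admissible, and
$$|G^0|=c\alpha_1\alpha_2,\qquad g_1-1=c\alpha_2,\qquad g_2-1=c\alpha_1.$$
\end{prop}
\begin{proof}
The formulas follow from $|G^0|=\alpha_i(g_i-1)$ and $c|G^0|=(g_1-1)(g_2-1)$. A stabiliser $I$ on $C_1$ acts freely on $C_2$, so $|I|$ divides $g_2-1$. This settles the case $c=1$. If $c=2$, then $|G^0|=2\alpha_1^2$, so $\alpha_1$ is an integer. Take a stabiliser $I'$ on $C_2$ with $|I'|=|I|$. Then $I\times I'$ acts freely on $G^0$ by left and right multiplication. So $|I|^2$ divides $2\alpha_1^2$, and $|I|$ divides $\alpha_1$.
\end{proof}

\begin{lemma}\label{tests}
\begin{itemize}
\item[(i)] If $c=1$, no irreducible representation of $G$ occurs in both $H^1(C_1)$ and $H^1(C_2)$.
\item[(ii)] Let $l$ be a prime dividing $\alpha_1$ and $\alpha_2$. Let $M\lhd K\lhd G^0$, with $|M|$ and $[G^0:K]$ prime to $l$. Then $\Sigma_1$ and $\Sigma_2$ contain subgroups of order $l$, and the images in $K/M$ of two such subgroups, one from each set, are never conjugate.
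\item[(iii)] If $T_2$ is tame and $9\mid\alpha_2$, every non-solvable quotient of $G^0$ has an element of order $9$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The Euler number of $S$ is $4$, so $b_2(S)=2$ and $(H^1(C_1)\otimes H^1(C_2))^G=0$. Both representations are self-dual.

(ii) The prime $l$ divides the order of a stabiliser on each curve. If the images were conjugate, the subgroups would be conjugate by Sylow's theorem.

(iii) The group of a tame cover of $\PP^1$ is generated by inertia generators with product $1$ \cite[XIII]{SGA}. By (\ref{tame}), a quotient without elements of order $9$ is a quotient of one of the solvable triangle groups $(3,3,3)$ and $(2,3,6)$.
\end{proof}

We need the following part of the complex classification.

\begin{theo}[\cite{BCG,Fr}]\label{zero}
In characteristic zero there are $17$ families. Seven of them are the unmixed families with the following groups and types:
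$$\A_5:\ ([2,5,5],[3^4]),\ \ ([5,5,5],[2,2,2,3]),\ \ ([3,3,5],[2^5]);\qquad \Sy_4\times\Z_2:\ ([2,4,6],[2^6]);$$
$$\Sy_4:\ ([3,4,4],[2^6]);\qquad \Z_5^2:\ ([5,5,5],[5,5,5]);\qquad \Z_3^2:\ ([3^4],[3^4]).$$
In the other ten $G$ is a $2$-group, and some branching order is $4$ unless $G^0$ is $\Z_2^3$, $\Z_2^4$ or $\mathrm D_4\times\Z_2^2$. The family with $G^0=\Z_2^3$ is unmixed, of type $([2^5],[2^6])$.
\end{theo}

\begin{theo}[\cite{OW,Pop,BW,Pa,Ob}]\label{lift}
A curve with a faithful action of a finite group lifts to characteristic zero, together with the action, if every stabiliser is cyclic, or dihedral of order $2p$, or (for $p=2$) $\Z_2^2$ or $\A_4$.
\end{theo}

See the introduction of \cite{Ob} for the passage from the local statements to this one. Call a type \emph{small} if its stabilisers are among these groups. If $T_1$ and $T_2$ are small, then $S$ lifts, with the same $G$ and the same $\alpha_i$. Indeed, a mixed action is given by group-theoretic formulas in terms of the action of $G^0$ on one curve \cite[Prop.~3.16]{Cat}. Moreover, an element with a fixed point on the generic fibre of a lifting has one on the special fibre, so the lifted action is free.

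In particular, if both types are tame, then $S$ lifts with the same types, and Theorem \ref{zero} shows that $p\nmid|G|$. Hence $H^1(S,\OO_S)=H^1(C_1\times C_2,\OO)^G=0$. Conversely, for $p\nmid|G|$ every complex $G^0$-cover of $\PP^1$ has a counterpart over $k$ with the same monodromy \cite[XIII]{SGA}. This proves everything concerning case (a) of Theorem \ref{main}.

\medskip
In the next three sections we write $G$ for $G^0$ and assume that $T_1$ is wild. The symbols $I,P,q,E,n,\delta,K,d$ refer to $T_1$. Orders of simple groups are taken from \cite[Table 1]{Za}. Element orders, conjugacy classes, subgroups and Schur multipliers are taken from \cite{Atlas}. The non-abelian simple groups with no prime divisor larger than $7$ are
\begin{equation}\label{simple}
\A_5,\ L_2(7),\ \A_6,\ L_2(8),\ \A_7,\ U_3(3),\ \A_8,\ L_3(4),\ U_4(2),
\end{equation}
of orders $60$, $168$, $360$, $504$, $2520$, $6048$, $20160$, $20160$, $25920$, and nine more:
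$$L_2(49),\ U_3(5),\ \A_9,\ J_2,\ S_6(2),\ \A_{10},\ U_4(3),\ S_4(7),\ O_8^+(2).$$
The orders of the latter are multiples of $35$, are at least $58800$, and have odd part at least $2835$.

\section{The case $p\ge5$, classification of the groups}\label{five}

\begin{prop}
For $p\ge5$ only lines 7--11 can occur.
\end{prop}

\subsection{The case $q=125$}

The group $K$ is perfect. Let $Q$ be a simple quotient of it. Case (ii) of Lemma \ref{quot} would give $(E_0,n_0)=(2,3)$ and a slope at least $4$, contrary to (\ref{slopes}). So $Q$ contains $P$, and $Q=U_3(5)$. This group has no element of order $21$, so $n/d=7$ and $|K|=14000\,c\alpha_2$. Hence $9\mid\alpha_2$, which forces $T_2$ to be tame. Then $Q=K/O_{5'}(K)$, and $G$ acts on $Q$. But $\Aut(Q)$ has no element of order $9$, contrary to Lemma \ref{tests}(iii).

From now on every wild type in this section has $q=p$.

\subsection{Quotients isomorphic to $L_2(p)$}

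\begin{lemma}\label{rigid}
For $p=5$ there is no action of $\A_5$ of type $(2;1,1)$ or $(1;1,2)$.
\end{lemma}
\begin{proof}
A quadratic base change turns the second type into the first. So consider an \'etale $\A_5$-cover of the affine line with inertia group $\Z_5$ and jump $2$ at infinity. For a suitable affine coordinate $t$, the local extension is $y^5-y=t^2$. We use Katz's rigidity argument \cite{Ka}.

As $H^2(\mathbb A^1,\mathbb Z/2)=0$, the monodromy lifts to $\SL_2(5)$ and defines an irreducible $\ell$-adic sheaf $V$ of rank two. At infinity, $V$ is a tame twist of the sum of the Artin--Schreier characters of $t^2$ and $-t^2$. This is invariant under the automorphism $\sigma(t)=2t$, of order four. The sheaf $\mathcal Hom(V,\sigma^*V)$ has rank $4$, and at infinity it has Swan conductor $4$ and two-dimensional invariants. So its direct image on $\PP^1$ has Euler characteristic $4-4+2>0$. Thus its $H^0$ or its $H^2$ is non-zero, and $\sigma^*V\cong V$.

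In $\PGL_2(\overline{\mathbb Q}_\ell)$ the group $\A_5$ has trivial centraliser and is its own normaliser. Hence the cover descends to an $\A_5$-cover of the $t^4$-line. This has upper jump $1/2$ at infinity, so its type is $(1;2,n_0)$ with $n_0\le2$. Then $2g-2\le60(\frac3{10}-\frac12)<-2$, which is absurd.
\end{proof}

\begin{lemma}\label{L2}
Suppose that a group acts with an admissible type $(m;E,n)$ and has a quotient $L=L_2(p)$. Put $j=\gcd(m,E)$. Then the tame stabiliser embeds in $L$, and
$$E=j\,\frac{p-1}2,\qquad n=j\,\frac{p+1}{2m},\qquad \alpha=\frac{j|L|}{\gamma},$$
where $(p,m,\gamma)$ is one of $(5,2,1)$, $(5,3,3)$, $(7,2,2)$, $(7,4,8)$, $(11,2,4)$. In the first case $j=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{K}, $P$ embeds in $L$, where it is its own centraliser. So the kernel of $I\to L$ is the centraliser $\Z_j$ of $P$ in $\Z_E$. Thus $L$ acts on the quotient curve with type $(m/j;E/j,n_0)$, where $E/j$ divides $(p-1)/2$ and $n_0$ divides $n$. Its invariant $\Theta'$ satisfies $|L|\Theta'\ge-2$.

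For the types $(1;\delta,2\delta)$ and $(2;\delta,\delta)$ with $p=5$ we have $n_0\le2$. The inequality then leaves only the two types of Lemma \ref{rigid}. For the other types of Proposition \ref{types}, the condition on $E/j$ leaves the stated cases, and the inequality forces $n_0=n$.
\end{proof}

\subsection{The case where both types are wild}

The Sylow $p$-subgroups have order $p^2$, and $K$ is the same for both curves. No non-abelian simple group of order dividing $2\alpha_1\alpha_2$ has order divisible by $p^2$. None has a multiplier or an outer automorphism group of order divisible by $p$. So the generalised Fitting subgroup $F$ of $\bar K=K/O_{p'}(K)$ is a direct product of a $p$-group and simple groups. Since $F$ contains its centraliser, $p^2$ divides $|F|$, and so $F=\bar K$.

By Lemma \ref{K}, $\bar K$ is not a $p$-group. If it had a factor $\Z_p$, both types would satisfy $E'\mid m$. This happens only for $(1;\delta,2\delta)$ and $(2;\delta,\delta)$ with $p=5$. Then $G$ would be a $\{2,5\}$-group, hence solvable, and $\bar K$ would be a $p$-group. Therefore $\bar K=Q_1\times Q_2$, with non-abelian simple factors.

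If $p=7$ and one type has $m=1$, both $Q_i$ contain $\mathrm D_7$. They are then $L_2(8)$, but $504^2>2\cdot336^2\ge|G|$. In all other cases $27\nmid|G|$, and so $Q_1\cong Q_2\cong L_2(p)$.

As $9$ divides $|K|$, the type of $K$ on neither curve is $(3;2,1)$. By Lemma \ref{L2}, each $\Sigma_i$ therefore contains an element of order $3$ which is non-trivial in both $Q_1$ and $Q_2$. It lies in the wild stabiliser for $p=7$, and in the tame one for $p=5,11$. All such elements of $L_2(p)^2$ are conjugate, contrary to Lemma \ref{tests}(ii).

\medskip
So $T_2$ is tame, $c=1$, and $P$ is a Sylow subgroup. Put $M=O_{p'}(K)$. Then $Q=K/M$ is the only simple quotient of $K$. By considering $P$-invariant Sylow subgroups of $M$ one obtains the following standard fact.
\begin{itemize}
\item[$(*)$] If $P$ does not centralise $M$, then $[M:C_M(P)]$ is divisible by a prime power $l^a>1$ with $l^a\equiv1\pmod p$.
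\end{itemize}

\subsection{The case $Q=\Z_p$}

Here $E/d$ divides $m$. So $p=5$, and $K$ has type $(2;1,1)$, $(2;2,2)$ or $(1;1,2)$, with $|M|=\alpha_2$, $2\alpha_2$ or $4\alpha_2$ respectively. We have $M=[M,P]\neq1$. The group $G/M=\Z_5\rtimes\Z_d$ is generated by elements of order prime to $5$, so it is not abelian.

For the first type, $(*)$ gives $16\mid\alpha_2$. So $T_2$ is $[2,4,8]$ or $[2,3,8]$, and $G$ is generated by an involution and one further element. But $G/M\cong I$ has a unique involution, since $m=2$. It would therefore be abelian.

For the other two types $C_1/M=\PP^1$, and $G/M$ acts by the maps $z\mapsto az+b$ with $a^d=1$ and $b\in\FF_5$, where $d\in\{2,4\}$. The $M$-cover is branched to order $2$ over $\FF_5$, and possibly over $\infty$. The group $M$ is not perfect: otherwise it would have a unique simple quotient, $L_2(7)$, on which $P$ would act trivially. As $P$ acts on $M/M'$ without fixed points, $M/M'=\FF_2^5/(1,1,1,1,1)$. So $C_1/M'$ covers the elliptic curve $y^2=z^4-1$.

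The stabiliser of $z=0$ in $G/M'$ acts on the $H^1$ of this curve by two linear characters. They induce irreducible five-dimensional representations of $G$ which occur in $H^1(C_1)$. Let $G_0\subset G$ be the preimage of $\mathrm D_5$. The two representations have the same restriction $\rho$ to $G_0$. It is irreducible, and faithful on $G_0/M'=\Z_2^4\rtimes\mathrm D_5$. If $d=4$, an element of $I$ acts on the elliptic curve with eigenvalues $\pm i$, so they are the two extensions of $\rho$ to $G$. By Lemma \ref{tests}(i), $\rho$ does not occur in $H^1(C_2)$.

Now let $g\in G_0/M'$ lie over a reflection of $\mathrm D_5$. The matrix $\rho(g)$ is monomial, with cycles of lengths $1,2,2$. So its fixed space has codimension at least $3$, unless $g$ is an involution of trace $1$. All involutions over reflections are conjugate, because $M/M'$ is a free module over the group algebra of a reflection. One of them comes from $I$ and acts on the elliptic curve with a fixed point, so their trace is $-1$. Hence the codimension is always at least $3$.

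If $C_2/G_0=\PP^1$, the tame $\mathrm D_5$-cover $C_2/M\to\PP^1$ has at least four branch points. Then (\ref{mult}) gives $\rho$ multiplicity at least $12-10$ in $H^1(C_2)$. If $C_2/G_0$ has positive genus, the multiplicity is again positive, since \'etale covers of elliptic curves are abelian. This contradiction excludes $Q=\Z_p$.

\subsection{The case where $Q$ is not abelian}

We first show that $Q=L_2(p)$. We apply Lemma \ref{tests}(iii) to the image of $G$ in $\Aut(Q)$.

\emph{Let $p=5$.} Then $|G|\le280\cdot84$, and the other candidates are $\A_6,\A_7,\A_8,L_3(4)$. Their orders are divisible by $9$, while $9\nmid\alpha_2$ by Lemma \ref{tests}(iii). So $3$ divides $\alpha_1/d$, and $I\cap K$ has an element of order $10$ (if $m=2$) or $15$ (if $m=3$). By Lemma \ref{quot}, so has $Q$. This forces $Q=\A_8$ and $m=3$. But then $|K|\le120\cdot84<|\A_8|$.

\emph{Let $p=7$.} Then $|G|\le336\cdot48$, and the other candidates are $L_2(8),\A_7,U_3(3)$. If $m=1$, then $I\cap K$ embeds in $Q$, so $Q=L_2(8)$ and $K$ has type $(1;2,3)$. The group $M$ has order $\alpha_2/6\le8$. It is therefore central, and so trivial. Then $\alpha_2=6$, contrary to Lemma \ref{tests}(ii) for $l=2$.

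If $m>1$, then $Q$ contains $F_{21}$, so it is not $L_2(8)$. The group $U_3(3)$ requires $9\mid\alpha_2$ and is excluded by Lemma \ref{tests}(iii). The group $\A_7$ requires $T_2=[3,3,5]$ or $[2,3,10]$. The elements of order $3$ in $F_{21}$ are products of two $3$-cycles, so those in $\Sigma_2$ map to $3$-cycles. But a $3$-cycle, together with another $3$-cycle or an involution, cannot act transitively on seven letters.

\emph{Let $p=11$.} Then $|G|\le660\cdot84$, and the only other candidate is $M_{11}$. It requires $3\mid\alpha_2$, and $9\nmid\alpha_2$ by Lemma \ref{tests}(iii). As $M_{11}$ has one class of elements of order $3$, this contradicts Lemma \ref{tests}(ii).

\begin{lemma}
The group $M$ is trivial.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L2} to $K$. It gives $|M|=j\alpha_2/\gamma$ and $\Z_j\subset C_M(P)$. Suppose that $P$ does not centralise $M$. By $(*)$ and (\ref{tame}), $p\le7$ and $16\mid\alpha_2$. So $T_2$ is $[2,4,8]$ or $[2,3,8]$, and the non-solvable image of $G$ in $\Aut(Q)$ has an element of order $8$. Hence this image is $\PGL_2(7)$, and $|M|$ divides $48$. All generators of $P$ are now conjugate in $G$. So a chief factor of $G$ inside $M$ on which $P$ acts non-trivially has dimension at least $6$, which is impossible.

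Thus $M$ is central in the perfect group $K$. If $M\ne1$, then $K=\SL_2(p)$. The tame stabiliser of $K$ embeds in $Q$, so its order is odd. For $j=2$ this leaves only $(p,m)=(5,2)$, and then $\alpha_2=1$, which is absurd. For $j=1$ the wild stabiliser also has odd order. So $K$ has type $(4;3,1)$ with $p=7$, or $(2;5,3)$ with $p=11$. A Weil representation of degree $(p+1)/2$ has Swan conductor $m$ and one-dimensional invariants at the wild point. Its multiplicity (\ref{mult}) is $4-1-4$ for $p=7$ and $2-1-2$ for $p=11$. Both numbers are negative.
\end{proof}

So $K=L_2(p)$, $[G:K]=\delta$, $\alpha_2=\gamma$ and $(p,m)\ne(5,2)$. For each divisor $j$ of $\gcd(m,\delta)$, the subgroup $\Z_j\subset\Z_E$ centralises the Borel subgroup $I\cap K$, and hence centralises $K$. So the subgroup of $G$ containing $K$ with index $j$ is $K\times\Z_j$, with $\Z_j\subset\Sigma_1$.

If $(p,m)=(7,2)$, then $T_2=[2^6]$ and all involutions of $K$ lie in $\Sigma_1$. Hence $\delta=2$, which is line 10.

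In the other cases put $l=3$ for $p=5$, and $l=2$ for $p=7,11$. Then $l\nmid n'$. The entries of $T_2$ are powers of $l$, and so is $\delta$. If $\delta>1$, the tame stabiliser of $K\times\Z_l$ maps onto $\Z_l$, and it embeds in $K$ by Lemma \ref{L2}. As $K$ has one class of elements of order $l$, all elements of order $l$ outside $K$ lie in $\Sigma_1$. So \emph{the elements of order $l$ in $\Sigma_2$ lie in $K$}.
\begin{itemize}
\item For $p=5$ we have $T_2=[3^4]$, so $G=K$. This is line 7.
\item For $p=11$ the group $K\times\Z_2$ has no element of order $4$. So $T_2=[2^5]$ and $G=K$. This is line 11.
\item For $(p,m)=(7,4)$ the group $K\times\Z_4$ has no element of order $8$. So $T_2$ is $[4,4,4]$ or $[2,2,2,4]$, and $\delta\le2$. In the second case $K=\SL_3(2)$ would be generated by three transvections whose product fixes a non-zero vector. Their centres are linearly independent, so each of them would fix that vector, which is absurd. This leaves lines 8 and 9.
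\end{itemize}

\section{The case $p=3$, classification of the groups}\label{three}

\begin{prop}
For $p=3$ only lines 3--6 can occur.
\end{prop}

The types which are not small are those with $q>3$, and $(4;8,4)$. They all have $\eps=1$. We exclude them in turn, each time for both curves.

\subsection{The case $(E,n)=(8,7)$}

The group $G$ is perfect. By Lemma \ref{quot}, every simple quotient $G/M$ has order divisible by $3024$. If $5\mid\alpha_2$, then $|G|\le3024\cdot40$. So in any case $G/M=U_3(3)$, and $|M|=c\alpha_2/2$ divides $3024$ or $60$. No chief factor inside $M$ has an automorphism group of order divisible by $6048$. Hence $G$ centralises these factors. As $G$ is perfect, $M$ is central, and so trivial. Then $\alpha_2=2$. But $U_3(3)$ has one class of involutions, contrary to Lemma \ref{tests}(ii).

\subsection{The case $(E,n)=(2,1)$, $q>3$}

For $q=9$ the slopes are odd, so $G$ is perfect. For $q=27$, a quotient $\Z_3$ of $G$ defines a cover with jump $1$, of genus $0$. Its kernel acts with the type having $q=9$. So $G$ has a perfect subgroup of index $1$ or $3$. By Lemma \ref{quot}, the wild stabiliser of this subgroup embeds in each of its simple quotients $Q$.

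By Burnside's theorem, $5$ or $7$ divides $\alpha_2$. In the first case $|G|\le4320$, so $Q=\A_6$. But a wild inertia group of order $9$ with a slope $3$ is cyclic, and $\A_6$ contains neither $\Z_9$ nor a group of order $27$. In the second case $T_2=(1;2,7)$, so $G$ itself is perfect. Then $Q=L_2(8)$, $q=9$ and $|G|=6|Q|$. The kernel is central, although the multiplier of $L_2(8)$ is trivial.

\subsection{The case $T_1=(4;8,4)$}

Suppose that $G$ is not solvable. Then $5$ or $7$ divides $\alpha_2$, and $|G|\le48\cdot84$. So $G$ has exactly one non-abelian composition factor $Q$, which is $\A_5$, $\A_6$, $L_2(7)$ or $L_2(8)$. By Lemma \ref{quot}, $I$ embeds in $\Aut(Q)$. But $I$ has an element of order $12$, and $\Aut(Q)$ has none.

So $G$ is solvable. Its Sylow $3$-subgroups are abelian, hence isomorphic to a quotient of $K$. By Lemma \ref{K} they have order $3$. Thus $T_2$ is tame, $c=1$, $K=M\rtimes P$ with $M=[M,P]$, and $d\in\{2,4\}$.

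If $d=4$, then $G/M=\Z_3\rtimes\Z_4$ acts on $C_1/M$ with type $(2;4,4)$. By (\ref{mult}), its faithful irreducible representation, of degree two, occurs in $H^1(C_1)$. Elements of order $2$ or $4$ fix no vector in it, and $C_2/M\to\PP^1$ has at least three branch points. So it also occurs in $H^1(C_2)$, contrary to Lemma \ref{tests}(i).

If $d=2$, then $C_1/M=\PP^1$, and $M$ acts with type $[2,2,2,4]$. So $M$ is generated by three involutions, and $M=[M,P]$ gives $M/M'=\Z_2^2$. A $2$-group with this abelianisation and an automorphism of order $3$ is $\Z_2^2$ or the quaternion group. The latter is not generated by involutions, so $M'$ has no quotient of order $2$. But $M'$ acts with type $[4,4,4,4]$, so it is generated by elements of order $4$. It is therefore perfect and non-trivial, a contradiction.

\subsection{The case of two small types}

Now $S$ lifts to a surface of Theorem \ref{zero} with $3\mid|G|$, and $T_i$ is wild exactly when $3\mid\alpha_i$.

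For $\Sy_4$ we need a type with $\alpha=12$ and a stabiliser containing $\Z_4$. The types with $\alpha=12$ are $[\Sy_3,2,2]$ and $[\Z_6]$, so there is none. For $\Sy_4\times\Z_2$ we need $\alpha=24$ and a stabiliser containing $\Z_6$. The only such type is $[\Z_{12},2]$, and the group has no element of order $12$. For $\Z_3^2$ and $\A_5$, Proposition \ref{types} leaves lines 3--6.

\section{The case $p=2$, classification of the groups}\label{two}

\begin{prop}
For $p=2$ only lines 1 and 2 can occur.
\end{prop}

\begin{lemma}\label{noA5}
For $p=2$ there is no action of $\A_5$ of type $[5,5,5]$ or $[3,3,5]$.
\end{lemma}
\begin{proof}
A cubic base change turns the second type into the first. So let $\A_5=\SL_2(4)$ act on $C$ with type $[5,5,5]$. It is generated by three inertia generators with product $1$, which act on the tangent spaces by the same root of unity $\zeta$. Their traces $x,y,z$ lie in $\FF_4\setminus\FF_2$. Irreducibility on $k^2$ requires $x^2+y^2+z^2+xyz\neq0$, and this forces $x=y=z$. After applying a field automorphism of $\SL_2(4)$, all three have eigenvalues $\zeta^2,\zeta^3$.

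Let $W$ be the bundle of invariants of $\OO_C\otimes k^2$, of rank two on $\PP^1$. Its pull-back embeds in $\OO_C^2$, with elementary divisors of orders $2$ and $3$ at each of the $36$ ramification points. So $\deg W=-3$, and $W$ has a line subbundle of degree at least $-1$. This yields a line subbundle of $\OO_C^2$ of degree at least $-60+72>0$, which is absurd.
\end{proof}

By Proposition \ref{types}, the odd part of $\alpha_i$ is one of $1,3,5,9,15,21$, or, for the types (C), one of $15,35,45,195,399,1197$.

\subsection{The types (C)}

Here $K$ is perfect. By Lemma \ref{quot}, both of its stabilisers embed in each simple quotient $Q=K/M$.

Let $n'=19$. Then $2^9\cdot19$ divides $|Q|$, while $3^5$, $7^3$, $11$ and $17$ do not. So $Q=U_3(8)$. This group has no element of order $57$, so $n/d=19$. Then $3^4\nmid|K|$, although $3^4$ divides $|Q|$.

Let $n'=13$, so that $G=K$. Now $2^6\cdot195$ divides $|Q|$, and the odd part of $|Q|$ is at most $195^2$. So $Q$ is $U_3(4)$, $L_2(64)$ or ${}^2F_4(2)'$. Only the first has an element of order $15$. By Lemma \ref{quot}, $M$ also acts freely on $C_2$. Hence $|M|=c\alpha_2/5$ has $2$-part at most $2^7$, and odd part $1,3,7,9$ or $39$. No chief factor inside $M$ has an automorphism of order $13$. Every non-trivial quotient of $G$ maps onto $U_3(4)$, so $G$ centralises these factors. Thus $M$ is central, hence trivial, and $\alpha_2=5$. This is line 2.

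In the two remaining cases $T_2$ is of neither preceding kind. So the odd part of $|G|$ is at most $45^2$, and $Q$ is in the list (\ref{simple}). For $n'=5$, an element of order $7$ normalises a subgroup of order $64$. This does not happen in these groups. For $n'=3$, an element of order $5$ normalises a subgroup of order $32$ or $64$, and so centralises an involution. But none of these groups has an element of order $10$.

\medskip
In the next two subsections neither type is in (C), and $T_1$ is not small. So $T_1$ is in (A) or (B), and either $q\ge8$ or $I=\A_4\times\Z_5$. For any type in (A) or (B) with $\delta>1$ we have $q\not\equiv1\pmod\delta$. Hence its wild stabiliser contains an element of order $10$ (if $\delta=5$) or $18$ (if $\delta=3$).

\subsection{The types (A) and (B), with $G$ non-solvable}

Suppose that $7$ divides $|G|$. Then $T_2=[\A_4,7]$, and $G$ is perfect. By Lemma \ref{quot}, the stabilisers on both curves embed in each simple quotient $Q$. This $Q$ is in (\ref{simple}), so it has no element of order $10$ or $18$. Hence $\delta=1$, and $Q$ is $L_2(7)$ or $L_2(8)$. Then $P$ is a Sylow subgroup of $Q$, whose normaliser has order prime to $3$. So $E=1$ and $|G|=8\cdot84$. Thus $G$ is a perfect central extension of $L_2(7)$ by a group of order $4$, which is impossible.

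So $7\nmid|G|$, and each non-abelian chief factor is $\A_5$, $\A_6$ or $\A_5^2$. Let $M$ be the centraliser of such a factor, and put $H=G/M$.

\emph{Suppose that $M$ acts freely on $C_1$}, so that $I\subset H$. If the factor is $\A_5^2$, then $E=15$. An element of order $5$ in $\Z_E$ commutes with one of order $3$, so it lies in one of the two copies of $\A_5$. By Lemma \ref{K}, some element of $P$ exchanges the copies. The commutator of these two elements has order $5$ and lies in $P$, which is absurd.

Hence $H$ is contained in $\Sy_5$ or $\Aut(\A_6)$. These groups contain no $\Z_9$ and no $\Z_{15}$, and in them no element of order $5$ normalises a $2$-group of order at least $32$. So $\delta=1$, $q\ge8$ and $5\mid\alpha_2$. In particular $H\neq\A_5$, and $M$ acts freely on $C_2$ too. By the same facts, $T_2$ is tame or has wild stabiliser $\Z_{10}$.

In the first case $H$ is generated by elements of odd order, so $H=\A_6$. In the second, $H$ has an element of order $10$, and its socle has index at most $2$ by Lemma \ref{K}. So $H=\PGL_2(9)$. In both cases $9$ divides $|G|$ but not $\alpha_2$, so $E=3$. However, $\PGL_2(9)$ has dihedral Sylow $2$-subgroups and no element of order $6$. It therefore cannot contain $P\rtimes\Z_3$ with $q\ge8$.

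\emph{So $M$ does not act freely on $C_1$}, whichever factor was chosen. By Lemma \ref{quot}, $H=\A_5$, $(E,n)=(15,5)$, and $P$ has a quotient $\Z_2^2$ whose non-trivial characters have slope $5$. The ramification subgroup belonging to this slope maps onto $\Z_2^2$. Hence (\ref{slopes}) gives $3q+3=s\ge5\cdot\frac34q$. So $q=4$, $I=\A_4\times\Z_5$ and $|M|=c\alpha_2$. Since $C_1/M=\PP^1$, the group $M$ is generated by the conjugates of $\Z_5\subset I$. In particular $5\mid\alpha_2$.

This description of $M$ does not depend on the chief factor. So $M$ centralises every non-abelian chief factor, and is solvable. If $M$ acts freely on $C_2$, then $T_2$ is $[5,5,5]$ or $[3,3,5]$, because $\A_5$ has no element of order $10$. This contradicts Lemma \ref{noA5}. Otherwise Lemma \ref{quot} shows that $T_2$ also has $(E,n)=(15,5)$, and the same computation gives $\alpha_2=60$. But a solvable group of order $60$ or $120$ has a normal Sylow $5$-subgroup, so it is not generated by elements of order $5$.

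\subsection{The types (A) and (B), with $G$ solvable}

The slopes are at most $2$ in case (A), and less than $9$ in case (B). As $K$ is not perfect, Lemma \ref{K} gives $d=\delta$. So $K$ has a single branch point.

\emph{Case (A).} Let $K/N$ be the largest quotient of $K$ which is a $2$-group. It is an image of $P$, so $N\ne1$. Hence $V=N/N'N^l$ is non-zero for some odd prime $l$. It corresponds to an \'etale cover of $Y=C_1/N$, so $g(Y)\ge1$. Let $\iota$ generate $I_5$. The cover $Y/\langle\iota\rangle\to C_1/K$ has at most one branch point, with $1$ as its only jump, so $Y/\langle\iota\rangle=\PP^1$. Therefore $\iota$ acts on $V$ as $-1$. Thus the irreducible constituents of $V\otimes\overline{\FF}_l$ under $P$ have slope $1+8/q$, and hence degree at least $q/8$.

If $\delta=5$, then $q\ge32$ and $l^4$ divides $|G|$, which is false. If $\delta=1$, then $l$ divides $\alpha_2$ but not $\alpha_1$. So $c=1$, and the Sylow $l$-subgroups lie in stabilisers on $C_2$ and are cyclic. Hence $q=8$, and $V$ defines a linear character of $G/N$ of slope $2$. Its order is a power of $2$, and is at least $4$. Such a character has Swan conductor at least $2$ at a point where its cyclic cover is totally ramified. By (\ref{mult}) it occurs in both $H^1(C_i)$, contrary to Lemma \ref{tests}(i).

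\emph{Case (B).} By Proposition \ref{num}, a Sylow $3$-subgroup of $G$ is the product of two cyclic groups, one in each $\Sigma_i$. So it is metacyclic \cite[III.11.5]{Hu}. Put $\bar K=K/O_{3'}(K)$ and $U=O_3(\bar K)$. Then $|U|\le27$, and $\bar K/U$ acts faithfully on the Frattini quotient $U/\Phi(U)$, which has rank at most two. If $3$ divided $|\bar K/U|$, then $\bar K/\Phi(U)$ would contain $\FF_3^2\rtimes\SL_2(3)$, whose Sylow $3$-subgroup is not metacyclic.

So $\bar K=U\rtimes\bar P$, where $\bar P$ is the image of $P$, and $U=[U,\bar P]$. Every automorphism of the non-abelian group $\Z_9\rtimes\Z_3$ fixes a non-zero vector in its Frattini quotient. Hence $U$ is abelian, and $C_U(\bar P)=1$. But $\Z_3\subset I\cap K$ embeds in $U$ and normalises $\bar P$, so it centralises $\bar P$. This is a contradiction.

\subsection{The case of two small types}

Now $S$ lifts to a surface of Theorem \ref{zero} with $|G|$ even. No type in characteristic $2$ has $\alpha=20$. Together with Lemma \ref{noA5}, this excludes $\A_5$. For $\Sy_4$ or $\Sy_4\times\Z_2$ we need a small type with $\alpha=12$ or $24$ and a stabiliser containing $\Z_4$. Such a stabiliser contains $\Z_{12}$, and these groups do not.

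So $G$ is a $2$-group. By Lemma \ref{K}, neither type is a two-point type. Thus each type is $[\Z_2,\Z_2,\Z_2]$, $[\Z_2,\Z_2]$ or $[\Z_2,\Z_2^2]$. Hence $G$ is generated by three elements, and no element of order $4$ has a fixed point. Theorem \ref{zero} gives $G=\Z_2^3$, and we obtain line 1.

\section{Geometric genus and liftings}\label{genus}

\begin{prop}
The last two columns of the table hold for every surface in the given line.
\end{prop}
\begin{proof}
Lines 1 and 3--7 have small types, so these surfaces lift. Conversely, a lifting of $S$ induces a lifting of its \'etale $G$-cover $C_1\times C_2$. We have $H^1(T_{C_1\times C_2})=H^1(T_{C_1})\oplus H^1(T_{C_2})$, and curves are unobstructed. So this lifting is again a product, and $G$ acts faithfully on both of its factors. Hence $G$ occurs in Theorem \ref{zero}, which is false in lines 2 and 8--11.

We have $p_g=h^1(\OO_S)$, and there is an exact sequence
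$$0\to H^1(G,k)\to H^1(\OO_S)\to H^1(\OO_{C_1})^G\oplus H^1(\OO_{C_2})^G\to H^2(G,k).$$
In lines 1 and 3 the first group is non-zero. In the other lines, the abelianisation and the multiplier of $G$ have order prime to $p$, so both outer groups vanish. Then $H^1(\OO_{C_i})^G$ is the first equivariant cohomology group of $\OO_{C_i}$. As $C_i/G=\PP^1$, this is the sum of the groups $H^1(I,\widehat\OO)$ over the wild branch points.

Let $L$ be the fraction field of $\widehat\OO$. Then $H^1(I,\widehat\OO)$ is the cokernel of $L^I\to(L/\widehat\OO)^I$. Suppose $q=p$, and let $\sigma$ generate $P$. If $f\in L$ has a pole of order $i$ prime to $p$, then $\sigma f-f$ has valuation $m-i$. Taking invariants under $\Z_E$, we get
$$\dim H^1(I,\widehat\OO)=\#\{\,i:\ 1\le i\le m,\ p\nmid i,\ E\mid i\,\}.$$
This gives $p_g$ in lines 4--11, where $m=1,1,1,3,4,4,2,2$ respectively.

In line 2, a Sylow $5$-subgroup $U=\Z_5^2$ does not act freely on $C_1$. If $g(C_1/U)\ge1$, Hurwitz' formula would give $10\ge25\cdot\frac45$. So $H^1(\OO_{C_1})^U=0$, and $p_g=0$.
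\end{proof}

\section{Concrete models}\label{models}

For each line we give two actions of the stated types with $\Sigma_1\cap\Sigma_2=\{1\}$. Since $|G|=\alpha_1\alpha_2$, the quotient then has $\chi=1$ and $b_1=0$. This will complete the proof of Theorem \ref{main}.

As $p$ divides $|G|$, even the tame covers need a construction. We use two methods.

\begin{lemma}\label{patch}
Let $g_1,\dots,g_r$ generate $G$, with $g_1\cdots g_r=1$. Suppose that the subgroups $\langle g_1\cdots g_{i-1},\,g_i\rangle$, for $1<i<r$, have order prime to $p$. Then there is a tame $G$-cover of $\PP^1_k$ with $r$ branch points and stabilisers $\langle g_i\rangle$.
\end{lemma}
\begin{proof}
Each of these subgroups is the group of a three-point cover with monodromy $(g_1\cdots g_{i-1},\ g_i,\ g_{i+1}\cdots g_r)$. Induce these covers to $G$, and glue them to a connected tame admissible cover of a chain of lines. This cover can be smoothed over $k[[t]]$ by \cite{We}. Finally, spread out the generic fibre and specialise it to $k$.
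\end{proof}

The second method uses Lang torsors. Let $r$ be a power of $p$, and let $g^{(r)}$ denote the matrix $g$ with all entries raised to the $r$-th power. Let $B$ be an $N\times N$ matrix of binary forms of equal degree. By the Lang--Steinberg theorem, the equation
\begin{equation}\label{lang}
g^TBg^{(r)}=1,\qquad g\in\PGL_N,
\end{equation}
defines an \'etale $\mathrm{PGU}_N(r)$-torsor over the subset $\det B\ne0$ of $\PP^1$. Put $b(u,v)=u^TBv^{(r)}$.

\begin{lemma}\label{local}
Let $x$ be a local parameter at a point of $\PP^1$, and let $\pi^e=x$ with $p\nmid e$. Let $u_i$ be a basis of $k^N$. Suppose that the Gram matrix of $b$ in the basis $\pi^{-a_i}u_i$ lies in $\GL_N(k[[\pi]])$. Then the inertia group of the torsor is generated by a conjugate of $\operatorname{diag}(\zeta^{a_i})$, where $\zeta$ is a primitive $e$-th root of unity.
\end{lemma}
\begin{proof}
Let $g_0$ have the columns $\pi^{-a_i}u_i$. By Hensel's lemma, (\ref{lang}) has a solution $g_0h$ with $h\in\GL_N(k[[\pi]])$. The substitution $\pi\mapsto\zeta^{-1}\pi$ multiplies it on the right by a constant matrix. Reducing modulo $\pi$, we see that this matrix is $h(0)^{-1}\operatorname{diag}(\zeta^{a_i})h(0)$.
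\end{proof}

\subsection{$G=\Z_2^3$ and $G=\Z_3^2$}

For line 1, choose $a\in k\setminus\FF_2$ and distinct $t_1,t_2,t_3\in k$, and take
$$C_1:\ y_1^2+y_1=t,\ \ y_2^2+y_2=at,\ \ y_3^2+y_3=\frac1t;\qquad C_2:\ y_i^2+y_i=\frac1{t-t_i}\ \ (i=1,2,3).$$
Identify the groups so that the stabilisers on $C_2$ are generated by the basis vectors, and those on $C_1$ are $\langle(1,1,1)\rangle$ and the subgroup of vectors of even weight.

For line 3, take two copies of the curve $y_1^3-y_1=t$, $y_2^3-y_2=1/t$. Identify the groups so that the four stabilisers are the four subgroups of order $3$.

\subsection{$G=\A_5$, $p=3$}

In lines 4--6 the stabilisers on the two curves have coprime orders. So it suffices to construct the curves.

The Galois closures of the maps
$$x^3\,\frac{x^2-1}{x^2+1},\qquad x^5-x^3,\qquad f=x^3-x^2-x-x^{-2}$$
have the types $[\Z_3,\Z_3]$, $[\Z_3,5]$ and $[\Sy_3,2,2]$. For the first two, each wild point has index $3$ and different exponent $4$, so it is Galois with jump $1$. For the third we have, for both square roots $i$ of $-1$,
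$$x^2(f+1+i)=(x+i)\bigl(x^2+(1+i)x-1+i\bigr)^2.$$
The poles of $f$ have indices $2$ and $3$, and the latter has different exponent $3$. So the inertia group over $\infty$ is a subgroup $\Sy_3\subset\A_5$, with jump $1$. In each case the monodromy group is transitive, is generated by even permutations and contains a $3$-cycle. It is therefore $\A_5$.

The map $x^4(x-1)$ is tame, with group $\Sy_5$ and type $[2,4,5]$. The subgroup $\A_5$ acts on its Galois closure with type $[2,5,5]$.

For $[2^5]$, apply Lemma \ref{patch} to the system
$$(12)(34),\ (13)(24),\ (14)(23),\ (14)(25),\ (14)(25)$$
of \cite{BCG}. For $[5,5,5]$, pull back the cover of type $[\Z_3,5]$ along the Artin--Schreier cover $\PP^1\to\PP^1$ which has the same local extension at the wild point.

\subsection{$G=L_2(p)$ and $G=L_2(7)\times\Z_2$, $p\ge5$}

Let $m$ divide $(p+1)/2$. Then $L_2(p)$ acts on the curve $Y_m:\ y^m=x^p-x$ by
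$$(x,y)\longmapsto\Bigl(\frac{ax+b}{cx+d},\ \frac{y}{(cx+d)^{(p+1)/m}}\Bigr),\qquad ad-bc=1.$$
The stabilisers over $\PP^1(\FF_p)$ are the Borel subgroups, with jump $m$. Those over $\FF_{p^2}\setminus\FF_p$ have order $(p+1)/2m$, and all others are trivial. For even $m$, the involution $z:y\mapsto-y$ commutes with the action.

\emph{Line 7.} Take $C_1=Y_3$. For $C_2$, apply Lemma \ref{patch} to $(123),(132),(345),(354)$.

\emph{Line 11.} Take $C_1=Y_2$, on which the involutions act freely. Choose a maximal subgroup $\A_5\subset L_2(11)$, generated by elements $u,t_3,v$ of orders $3,2,5$ with $ut_3v=1$. The normaliser of $\langle u\rangle$ is dihedral of order $12$. So we can write $u=t_1t_2$ with involutions outside $\A_5$. Write $v=t_4t_5$ with involutions in $\A_5$. Lemma \ref{patch} applies to $t_1,\dots,t_5$, the relevant subgroups being $\Sy_3$, $\A_5$ and $\mathrm D_5$.

\emph{Line 10.} Take $C_1=Y_2$. An involution $t\in L_2(7)$ fixes all four points above its two fixed points on the $x$-line. So $tz$ acts freely. Choose three involutions $t_i$ generating $L_2(7)=\SL_3(2)$, and apply Lemma \ref{patch} to $t_1z,t_1z,t_2z,t_2z,t_3z,t_3z$.

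\emph{Lines 8 and 9.} Take $C_1=Y_4$. The involutions of $L_2(7)$ act freely on it, and hence so does every cyclic subgroup of order $4$ of $L_2(7)\times\Z_2$. For $C_2$ use (\ref{lang}) with $r=7$ and
$$B=\begin{pmatrix}x^2(x-2y)&xy^2\\ x^2y&y^2(y-2x)\end{pmatrix},\qquad\det B=-2x^2y^2(x-y)^2.$$
Lemma \ref{local} applies with $e=4$ at $x=0$, $y=0$ and $x=y$, to the bases
$$(e_2,\pi^{-1}e_1),\qquad(e_1,\pi^{-1}e_2),\qquad(e_2,\pi^{-1}(e_1+e_2)).$$
So the monodromy group in $\mathrm{PGU}_2(7)\cong\PGL_2(7)$ is generated by three elements of order $4$ with product $1$. They lie in $L_2(7)$. A proper subgroup of $L_2(7)$ containing them would lie in some $\Sy_4$, where three $4$-cycles cannot have product $1$. So a connected component of the torsor gives line 8. For line 9, take its fibre product with a double cover branched at two of the three points.

\subsection{$G=U_3(4)$, $p=2$}

Let $C_1$ be the Fermat quintic. In characteristic $2$ it is the Hermitian curve over $\FF_{16}$, and $U_3(4)=\mathrm{PGU}_3(4)$ acts on it with the type of line 2 \cite{St}. An element of order $5$ with three distinct eigenvalues has mutually orthogonal eigenvectors. These are not isotropic, so the element acts freely on $C_1$.

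To construct $C_2$, regard $\PP^1$ as the line $x+y+z=0$. Choose $a\in\FF_8\setminus\FF_2$, and use (\ref{lang}) with $r=4$ and
$$B=\begin{pmatrix}a^2y+z/a&ax&x\\ y&a^2z+x/a&ay\\ az&z&a^2x+y/a\end{pmatrix}\begin{pmatrix}x^4&&\\&y^4&\\&&z^4\end{pmatrix}.$$
Near $x=0$ put $y=1$, $z=1+x$, and
$$u_0=e_2,\qquad u_1=e_2+a^2e_3,\qquad u_4=e_1.$$
Since $a^8=a$, we have $u_1^{(4)}=e_2+ae_3$. We find
$$b(u_0,u_0)=a^2+O(x),\qquad b(u_1,u_0)=x/a,\qquad b(u_4,u_0)=ax,$$
$$Bu_1^{(4)}\equiv(1+a^3)\,x\,(0,\,1/a,\,1)^T\pmod{x^4},\qquad Bu_4^{(4)}=x^4\,(a^2+z/a,\,1,\,az)^T.$$
As $a^3\ne1$, it follows that $b(u_i,u_j)$ has order exactly $(i+4j)/5$ in $x$ for $i=j$, and larger order for $i\neq j$. So Lemma \ref{local} applies, with $e=5$, to the basis $\pi^{-i}u_i$. In particular $\det B$ vanishes to order $5$ at $x=0$.

By cyclic symmetry the same holds at $y=0$ and $z=0$. Since $\det B$ has degree $15$, it has no other zeros. Thus a component of the torsor gives a tame cover $C_2\to\PP^1$ of type $[5,5,5]$, whose inertia generators have the distinct eigenvalues $1,\zeta,\zeta^4$. It remains to show that its group $\Gamma$ is all of $U_3(4)$.

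The maximal subgroups of $U_3(4)$ are $2^{2+4}\rtimes\Z_{15}$, $\Z_5\times\A_5$, $\Z_5^2\rtimes\Sy_3$ and $\Z_{13}\rtimes\Z_3$. So a proper subgroup generated by elements of order $5$ fixes a point $\xi\in\PP^2(k)$. Suppose that $\Gamma$ does. Then $g\xi$ descends to a map $\PP^1\to\PP^2$, given by a vector $v$ of coprime forms of some degree $j\ge0$.

Let $\mathcal V\supset\OO_{C_2}^3$ be the bundle which is spanned by the $\pi^{-i}u_i$ at each ramification point, and equals $\OO_{C_2}^3$ elsewhere. It has degree $3|\Gamma|$. By the proof of Lemma \ref{local}, $g$ trivialises its projectivisation. So the constant point $\xi$ defines a line subbundle of degree $|\Gamma|$. This subbundle is generically spanned by $v$, so its degree is also
$$|\Gamma|\Bigl(-j+\frac{i_x+i_y+i_z}5\Bigr).$$
Here $i_x=4$ if the value of $v$ at $x=0$ lies in $\langle u_4\rangle$. Otherwise $i_x=1$ if it lies in $\langle u_1,u_4\rangle$, and $i_x=0$ if it does not. The numbers $i_y,i_z$ are defined in the same way.

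The equation $i_x+i_y+i_z=5(j+1)$ forces $j=0$ and $\{i_x,i_y,i_z\}=\{0,1,4\}$. By symmetry we may assume $i_x=1$. Then the constant vector $v$ is a multiple of $e_2$ or $e_3$, and it lies in $\langle e_1,\,e_2+a^2e_3\rangle$. This is impossible, so $\Gamma=U_3(4)$ and line 2 occurs.

\end{document}
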